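\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newenvironment{proof}{\noindent{\bf Proof.}}{\hfill\rule{2mm}{2mm}\medskip}
\newenvironment{proofof}[1]{\noindent{\bf Proof of #1.}}{\hfill\rule{2mm}{2mm}\medskip}

\def\Min{{\rm\bf Min}}
\def\vc{{\rm vc}}
\def\bo{{\bf 0}}
\def\bu{{\bf u}}
\def\bv{{\bf v}}
\def\bw{{\bf w}}
\def\bz{{\bf z}}
\def\eps{\epsilon}

\title{Integrality gaps of pentagonal and hypermetric semidefinite programs
for Vertex Cover from a congruence modulo 4}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hatami, Magen and Markakis proved that the standard SDP for {\sc Vertex Cover}
keeps its integrality gap of $2-o(1)$ when the pentagonal inequalities are
added. We give a short, self-contained proof. The coordinates of Charikar's
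vector solution are multiples of characters of the hypercube, and a congruence
modulo $4$ turns this into a coordinate-by-coordinate reduction of the
pentagonal inequalities to the triangle inequality. The same few lines handle
all hypermetric inequalities, with no change to the vectors, and so also
reprove a theorem of Georgiou, Magen and Tourlakis.
\end{abstract}

\section{Introduction}

For a graph $G=(V,E)$, let $\vc(G)$ be the least size of a {\sf vertex cover},
that is, of a set of vertices containing an endpoint of each edge. A maximal
matching approximates $\vc(G)$ within a factor of $2$. Khot and
Regev~\cite{KR} showed that no smaller constant is achievable under the Unique
Games Conjecture, and a recent preprint~\cite{OAI} announces NP-hardness for
every constant below $2$. Integrality gaps are the unconditional counterpart
of such results for specific relaxations. The standard semidefinite relaxation
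is
\begin{equation}\label{SDP}
\begin{array}{clcl}
\Min & \sum_{i\in V}(1+\bv_0\cdot\bv_i)/2 &\qquad&\\
{\rm s.t.} & (\bv_i-\bv_0)\cdot(\bv_j-\bv_0)=0 && \forall\ ij\in E\\
& \|\bv_i\|=1 && \forall\ i\in\{0\}\cup V.
\end{array}
\end{equation}
Its {\sf integrality gap}, the supremum of the ratio of $\vc(G)$ to the
optimum, is $2$ by a theorem of Kleinberg and Goemans~\cite{KG}.
Charikar~\cite{Char} showed that this remains so when
$d(i,j)=\|\bv_i-\bv_j\|^2$ is required to obey the triangle inequality.

\paragraph{Pentagonal and hypermetric constraints}
For an integral solution $d$ is an $\ell_1$ metric, so any inequality valid in
$\ell_1$ can be imposed on it. Hatami, Magen and Markakis~\cite{HMM} imposed
the {\sf pentagonal inequalities}
\begin{equation}\label{pent}
\sum_{i\in S,\,j\in T}d(i,j)\ \ge\ \sum_{\{i,j\}\subseteq S}d(i,j)
+\sum_{\{i,j\}\subseteq T}d(i,j)
\qquad \forall\ S,T\subseteq\{0\}\cup V,\ |S|=2,\ |T|=3,
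\end{equation}
and their main theorem says that the gap is still at least $2-\eps$ for every
$\eps>0$. Triangle and pentagonal inequalities are the cases $b=(1,1,-1)$ and
$b=(1,1,1,-1,-1)$, padded with zeros, of the {\sf hypermetric inequalities}
\begin{equation}\label{hyp}
\sum_{i,j}b_ib_j\,d(i,j)\le 0
\qquad\forall\ b\in\mathbb{Z}^{\{0\}\cup V}\mbox{ with }\sum_i b_i=1.
\end{equation}
We prove their theorem in the following stronger form.

\begin{theorem}\label{Thm:main}
For infinitely many $N$ there are a graph $G$ on $N$ vertices and a feasible
solution of SDP~(\ref{SDP}) that satisfies all hypermetric inequalities and
has value at most
$$\vc(G)\Big/\Big(2-O\big(\sqrt{\log\log N/\log N}\,\big)\Big).$$
In particular, SDP~(\ref{SDP}) with the pentagonal inequalities has
integrality gap at least $2-\eps$ for every $\eps>0$.
\end{theorem}

\paragraph{Earlier proofs}
The proof in \cite{HMM} uses Charikar's vectors, which are indexed by the
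hypercube. It minimizes the slack in (\ref{pent}) over quadruples of points of
the cube, by splitting the coordinates into blocks and then treating two
rounds of cases with calculus. The extension to all hypermetric inequalities
was conjectured there. Georgiou, Magen and Tourlakis proved it, first for
inequalities of small support~\cite{GMT08} and then in general~\cite{GMT09}.
These are the closest works to this one, and neither the statement of
Theorem~\ref{Thm:main} nor its rate is claimed as new. As we recall these two
papers (we describe their methods from memory), they use the more elaborate
vectors of~\cite{GMPT}, sort the inequalities by the coefficient of $\bv_0$,
and estimate the critical ones using the particular shape of those vectors. We
also sort by that coefficient. The earlier proofs bound $\vc(G)$ by quoting
the Frankl--R\"odl theorem~\cite{FR}.

\paragraph{The new step}
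We use that the cube is a group. For any four signs,
$$|\sigma_1+\sigma_2+\sigma_3-\sigma_4|\ \ge\ |1+\sigma_1\sigma_2\sigma_3\sigma_4|,$$
because the two sums agree modulo $4$ and the second is $0$ or $2$. Applied in
each coordinate, this shows that the difficult pentagonal inequality, on
$\bv_0$ and four points of the cube, follows from one triangle inequality, on
$\bv_0$, the identity and the {\em product} of the four points.
Lemma~\ref{Lem:main} is this observation for arbitrary $b$, and it replaces
all of the minimization and estimation above.

The rest is classical, and we prove it in full. The vectors are Charikar's. We
avoid the Frankl--R\"odl theorem by letting the edge length be twice a prime,
so that the short linear algebra argument of Frankl and Wilson~\cite{FW}
applies (see also Frankl~\cite{Frankl}). The only result quoted in the proof
of Theorem~\ref{Thm:main} is Hoeffding's bound on the binomial tail.

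\section{Preliminaries and notation}

We write $\alpha(G)=|V|-\vc(G)$ for the largest size of an independent set.
The cube $Q_n=\{-1,1\}^n$ is a group under coordinatewise multiplication, with
identity $e=(1,\ldots,1)$. A {\sf character} is a map $\chi:Q_n\to\{-1,1\}$
with $\chi(xy)=\chi(x)\chi(y)$. The tensor power $x^{\otimes k}$ lists all
products $x_{i_1}\cdots x_{i_k}$. Thus each of its coordinates is a character,
and $x^{\otimes k}\cdot y^{\otimes k}=(x\cdot y)^k$.

For unit vectors $d(i,j)=2-2\bv_i\cdot\bv_j$. So when $\sum_i b_i=1$, the sum
in (\ref{hyp}) equals $2-2\|\sum_i b_i\bv_i\|^2$, and the hypermetric
inequality for $b$ says exactly that
\begin{equation}\label{norm}
\Big\|\sum_i b_i\bv_i\Big\|\ge 1.
\end{equation}
We also use the following identity for unit vectors $\bu,\bv,\bw$:
\begin{equation}\label{tri}
\|\bu+\bv-\bw\|^2=1+2(\bu-\bw)\cdot(\bv-\bw).
\end{equation}

\section{Integrality gap against the strengthened formulations}

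\subsection{Charikar's construction}\label{Sec:Charikar}

Let $t\ge 6$ be an integer and let $1-\frac1{4t}\le\lambda<1$. The graph $G$
has vertex set $V=Q_n$, and $x,y$ are adjacent when $x\cdot y=-\lambda n$. Put
$$q(z)=z^{2t}+2t\lambda^{2t-1}z,\qquad
\beta=\frac{q(1)+q(-\lambda)}{q(1)-q(-\lambda)}.$$
The polynomial $q$ is convex and $q'(-\lambda)=0$, so its minimum is
$q(-\lambda)=-(2t-1)\lambda^{2t}$, which lies strictly between $-q(1)$ and
$0$. Bernoulli's inequality gives $\lambda^{2t-1}\ge 1/2$, hence $q(1)>t$.
Since also $q(1)+q(-\lambda)\le q(1)+q(-1)=2$, we have
$$0<\beta\le 2/t\le 1/3.$$
With $\bar x=x/\sqrt n$, define $\bv_0=(1,\bo)$ and
$$\bv_x=\left(\beta,\ \sqrt{\frac{1-\beta^2}{q(1)}}\,
\Big(\bar x^{\otimes 2t},\ \sqrt{2t\lambda^{2t-1}}\;\bar x\Big)\right).$$
Then $\bv_x\cdot\bv_y=\beta^2+(1-\beta^2)\,q(\bar x\cdot\bar y)/q(1)$, so these
are unit vectors. As $\frac{1-\beta}{1+\beta}=-\frac{q(-\lambda)}{q(1)}$, we
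get for all $x,y\in Q_n$
\begin{equation}\label{nonneg}
(\bv_x-\bv_0)\cdot(\bv_y-\bv_0)
=(1-\beta^2)\,\frac{q(\bar x\cdot\bar y)-q(-\lambda)}{q(1)}\ \ge\ 0,
\end{equation}
with equality on edges. The vectors are therefore feasible for
SDP~(\ref{SDP}), with value $\frac{1+\beta}{2}|V|$. By construction they have
the form
\begin{equation}\label{form}
\bv_0=(1,0,\ldots,0),\qquad
\bv_x=\big(\beta,\ c_1\chi_1(x),\ \ldots,\ c_m\chi_m(x)\big),
\end{equation}
where the $\chi_j$ are characters and the $c_j$ do not depend on $x$.

\subsection{The pentagonal and hypermetric formulations}

\begin{lemma}\label{Lem:main}
Consider unit vectors of the form (\ref{form}) with $\beta\le 1/3$. If
$(\bv_x-\bv_0)\cdot(\bv_y-\bv_0)\ge0$ for all $x,y\in Q_n$, then all
hypermetric inequalities hold.
\end{lemma}

\begin{proof}
Take integers $b_0$ and $b_x$ $(x\in Q_n)$ with total sum $1$. Let
$\bw=b_0\bv_0+\sum_x b_x\bv_x$ and $s=\sum_x b_x=1-b_0$. By (\ref{norm}) we
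must show $\|\bw\|\ge1$. The first coordinate of $\bw$ is $1-s(1-\beta)$. It
is at least $1$ if $s\le0$ and at most $-1$ if $s\ge3$, so we may assume
$s\in\{1,2\}$. Let
$$y=\prod_x x^{b_x}\in Q_n,\qquad \bw'=\bv_y+(s-1)(\bv_e-\bv_0).$$
We claim that no coordinate of $\bw'$ is larger in absolute value than the
same coordinate of $\bw$.

The first coordinates are equal. Any other coordinate is $c\sum_x b_x\chi(x)$
in $\bw$ and $c\,(\chi(y)+s-1)$ in $\bw'$, for some constant $c$ and character
$\chi$. For signs $\sigma,\tau$ the product $(\sigma-1)(\tau-1)$ is divisible
by $4$, that is, $\sigma\tau-1\equiv(\sigma-1)+(\tau-1)\pmod 4$. Hence
$x\mapsto\chi(x)-1$ is a homomorphism from $Q_n$ to $\mathbb{Z}/4\mathbb{Z}$,
and
$$\sum_x b_x\chi(x)\ =\ s+\sum_x b_x\big(\chi(x)-1\big)
\ \equiv\ s+\chi(y)-1\pmod 4.$$
The right side lies in $[-2,2]$, so it has the least absolute value in its
residue class. This proves the claim, and so $\|\bw\|\ge\|\bw'\|$.

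Finally, $\bw'$ is either the unit vector $\bv_y$, or $\bv_y+\bv_e-\bv_0$,
which has norm at least $1$ by (\ref{tri}) and the hypothesis.
\end{proof}

It remains to choose parameters for which $G$ has only small independent sets.
The following standard bound is proved in the appendix.

\begin{lemma}\label{Lem:indep}
Let $p$ be an odd prime, and let $n=2p+r$ with $0<r<2p$. If no two points of
$I\subseteq Q_n$ are at Hamming distance $2p$, then
$|I|\le 2\exp(-r^2/(2n))\,2^n$.
\end{lemma}

\begin{proofof}{Theorem~\ref{Thm:main}}
For a large prime $p$, set
$$r=\big\lceil 2\sqrt{p\ln p}\,\big\rceil,\qquad n=2p+r,\qquad
\lambda=1-\frac{2r}{n},\qquad t=\Big\lfloor\frac{n}{8r}\Big\rfloor,\qquad
N=2^n.$$
Then $n<4p$, $t\ge6$ and $1-\frac1{4t}\le\lambda<1$, so
Section~\ref{Sec:Charikar} applies. By (\ref{nonneg}), (\ref{form}) and
Lemma~\ref{Lem:main}, its solution satisfies all hypermetric inequalities. The
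value of the solution is $\frac{1+\beta}{2}N$, where
$\beta\le 2/t=O(\sqrt{\log p/p})$.

Since $-\lambda n=n-4p$, the edges of $G$ are the pairs at Hamming distance
$2p$. As $r^2/(2n)\ge\frac12\ln p$, Lemma~\ref{Lem:indep} gives
$\vc(G)\ge(1-2/\sqrt p\,)N$. The ratio of $\vc(G)$ to the value of the
solution is thus at least
$$\frac{2\,(1-2/\sqrt p\,)}{1+\beta}=2-O\big(\sqrt{\log p/p}\,\big),$$
and $p=\Theta(\log N)$.
\end{proofof}

\subsection{Karakostas' formulation}

Karakostas~\cite{Kar} imposes the triangle inequalities on all the vectors
$\pm\bv_i$. By (\ref{tri}), these say that
$\|\pm\bv_i\pm\bv_j\pm\bv_k\|\ge1$. They can be added to
Theorem~\ref{Thm:main} as well, which recovers the answer given in \cite{HMM}
to his question about this relaxation.

\begin{proposition}
The vectors of Section~\ref{Sec:Charikar} satisfy
$\|\pm\bv_i\pm\bv_j\pm\bv_k\|\ge1$ for all $i,j,k\in\{0\}\cup V$ and all
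choices of signs.
\end{proposition}

\begin{proof}
If an index repeats, the norm is either $1$ or at least $2-1$. If no index is
$0$, each coordinate of the sum is an odd multiple of the same coordinate of
the unit vector $\bv_e$. Otherwise the sum is, up to sign,
$\bv_0\pm\bv_x\pm\bv_y$. Its first coordinate is at least $1$ unless both
signs are negative, and then (\ref{tri}) and (\ref{nonneg}) apply.
\end{proof}

\section{$\ell_1$ embeddability and the integrality gap}

This section is not needed for Theorem~\ref{Thm:main}. It gives short proofs
of the two remaining results of \cite{HMM} on {\sc Vertex Cover}: the gap
survives if $d$ must be nearly an $\ell_1$ metric, and vanishes if $d$ must be
exactly one. The embedding in (i) is theirs. The Cauchy--Schwarz step in (ii)
is the familiar one that compares two formulations of the Lov\'asz theta
function.

\begin{proposition}
(i) The solution in Theorem~\ref{Thm:main} embeds into $\ell_1$ with
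distortion at most $1+\beta=1+o(1)$.
(ii) For any graph $G$, a feasible solution of SDP~(\ref{SDP}) for which $d$
embeds isometrically into $\ell_1$ has value at least $\vc(G)$.
\end{proposition}

\begin{proof}
(i) Send $0$ to the origin and $x$ to $(2c_j^2\chi_j(x))_{j\le m}$. Distances
within $V$ are preserved, because $(\sigma-\tau)^2=2|\sigma-\tau|$ for signs.
The distance $d(0,x)=2(1-\beta)$ becomes $2\sum_j c_j^2=2(1-\beta^2)$.

(ii) A finite $\ell_1$ metric is a positive combination of cut
metrics~\cite{DL}. So
$d(i,j)=\sum_k\mu_k|1_{I_k}(i)-1_{I_k}(j)|$ for some $\mu_k>0$ and sets $I_k$,
which we may take not to contain $0$. For $\bz_i=\bv_0-\bv_i$ this gives
$$\bz_i\cdot\bz_j=\frac{d(0,i)+d(0,j)-d(i,j)}{2}
=\sum_k\mu_k1_{I_k}(i)1_{I_k}(j).$$
By the edge constraints, each $I_k$ is independent. Let
$A=\sum_i\|\bz_i\|^2=\sum_k\mu_k|I_k|$. Since $\bv_0\cdot\bz_i=\|\bz_i\|^2/2$,
$$\frac{A^2}{4}=\Big(\bv_0\cdot\sum_i\bz_i\Big)^2\le\Big\|\sum_i\bz_i\Big\|^2
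=\sum_k\mu_k|I_k|^2\le\alpha(G)\,A.$$
The value of the solution is $|V|-A/4\ge|V|-\alpha(G)=\vc(G)$.
\end{proof}

\section{Conclusion}

Charikar's vectors satisfy the pentagonal inequalities because of their
symmetry. Lemma~\ref{Lem:main} never refers to the polynomial $q$ or to the
edges of the graph, so it applies to any solution built from characters as in
(\ref{form}). It would be interesting to find a similar reduction when the
hypermetric inequalities are imposed on all the vectors $\pm\bv_i$. Our
congruence does not suffice there, since it gives no lower bound on a sum of
four signs whose product is $1$.

\begin{thebibliography}{99}

\bibitem{Char} M.~Charikar. On semidefinite programming relaxations for graph
coloring and vertex cover. In {\em SODA}, 2002.

\bibitem{DL} M.~Deza and M.~Laurent. {\em Geometry of Cuts and Metrics}.
Springer, 1997.

\bibitem{Frankl} P.~Frankl. Orthogonal vectors in the $n$-dimensional cube and
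codes with missing distances. {\em Combinatorica}, 6:279--285, 1986.

\bibitem{FR} P.~Frankl and V.~R\"odl. Forbidden intersections.
{\em Trans. Amer. Math. Soc.}, 300:259--286, 1987.

\bibitem{FW} P.~Frankl and R.~M.~Wilson. Intersection theorems with geometric
consequences. {\em Combinatorica}, 1:357--368, 1981.

\bibitem{GMPT} K.~Georgiou, A.~Magen, T.~Pitassi and I.~Tourlakis. Integrality
gaps of $2-o(1)$ for Vertex Cover SDPs in the Lov\'asz--Schrijver hierarchy.
In {\em FOCS}, pages 702--712, 2007.

\bibitem{GMT08} K.~Georgiou, A.~Magen and I.~Tourlakis. Vertex Cover resists
SDPs tightened by local hypermetric inequalities. In {\em IPCO}, 2008.

\bibitem{GMT09} K.~Georgiou, A.~Magen and I.~Tourlakis. On the tightening of
the standard SDP for Vertex Cover with $\ell_1$ inequalities. In {\em FSTTCS},
LIPIcs 4, pages 203--214, 2009.

\bibitem{HMM} H.~Hatami, A.~Magen and E.~Markakis. Integrality gaps of
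semidefinite programs for Vertex Cover and relations to $\ell_1$ embeddability
of negative type metrics. arXiv:cs/0601011, 2006. Also in {\em APPROX}, 2007.

\bibitem{Hoeff} W.~Hoeffding. Probability inequalities for sums of bounded
random variables. {\em J. Amer. Statist. Assoc.}, 58:13--30, 1963.

\bibitem{Kar} G.~Karakostas. A better approximation ratio for the vertex cover
problem. In {\em ICALP}, 2005.

\bibitem{KR} S.~Khot and O.~Regev. Vertex cover might be hard to approximate
to within $2-\eps$. {\em J. Comput. System Sci.}, 74:335--349, 2008.

\bibitem{KG} J.~Kleinberg and M.~X.~Goemans. The Lov\'asz theta function and a
semidefinite programming relaxation of vertex cover.
{\em SIAM J. Discrete Math.}, 11:196--204, 1998.

\bibitem{OAI} OpenAI. The factor-two hardness threshold for Vertex Cover.
Preprint, github.com/openai/math, September 2026.

\end{thebibliography}

\section{Appendix}

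\subsection{Proof of Lemma~\ref{Lem:indep}}

Split $I$ in two according to the parity of the number of coordinates equal to
$-1$, and let $J$ be the larger part. The Hamming distance $h$ between
distinct $x,y\in J$ is even, satisfies $0<h<4p$, and is not $2p$. Hence $p$
does not divide $2h=n-x\cdot y$. For $y\in J$ define
$f_y:Q_n\to\mathbb{F}_p$ by
$$f_y(x)=1-(n-x\cdot y)^{p-1}.$$
By Fermat's little theorem, $f_y$ equals $1$ at $y$ and $0$ on the rest of
$J$, so these functions are linearly independent. Since $x_i^2=1$, they lie in
the span of the multilinear monomials of degree less than $p$. Therefore
$$|I|\le2|J|\le 2\sum_{j<p}\binom nj\le 2\exp\big(-r^2/(2n)\big)\,2^n.$$
The last step is Hoeffding's inequality~\cite{Hoeff},
$\sum_{j\le n/2-a}\binom nj\le\exp(-2a^2/n)\,2^n$ for $a\ge0$, applied with
$a=r/2$.
\hfill\rule{2mm}{2mm}

\end{document}
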